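# A Short Proof of the Lower Bounds on the Sum Capacity of Synchronous Binary CDMA Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this paper, we give a short proof of the general lower bound of Alishahi, Marvasti, Aref and Pad for the sum capacity of Code Division Multiple Access (CDMA) channels with binary inputs and binary signatures. The proof is one application of Jensen's inequality to the posterior probability of the transmitted vector, followed by a count of subsets. It uses no densities, likelihood ratios or changes of variable. Hence it is valid for every noise distribution, and the noiseless bound, which originally had its own derivation, becomes a special case. We also obtain the two asymptotic lower bounds of the same authors by elementary arguments.

## 1. Introduction

The sum capacity of a binary CDMA channel with $n$ users and spreading gain $m$ is a maximum over all signature matrices, and no general formula is known for it. For systems of finite size one therefore relies on bounds. Our aim is to simplify the proof of the main theorem of Alishahi, Marvasti, Aref and Pad [1, Theorem 2], which is a family of lower bounds indexed by an arbitrary function $q$. We first review the related work.

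Tanaka [2] derived a formula for large systems with Gaussian noise by the replica method, and Korada and Macris [3] showed that it is an upper bound for random spreading. For finite noiseless systems, Pad, Marvasti, Alishahi and Akbari [4] obtained a lower bound by choosing the signature matrix at random. The authors of [1] treated independent users and arbitrary noise densities. They gave two separate proofs: a count of preimages for the noiseless channel, and a likelihood ratio computation for the noisy one. The bounds were later extended to general alphabets [5], where the two cases are again developed separately, and to asynchronous systems [6].

In another line of work, mutual information is bounded from below by letting the receiver score the inputs with an arbitrary metric. This idea underlies the generalized mutual information of mismatched decoding [7] and the bound of Barber and Agakov [8]. Its relation to the Donsker–Varadhan inequality [9] is reviewed by Poole et al. [10]. Our inequality (4) is an instance of the Donsker–Varadhan inequality, and we prove it where it is used. That inequality also appears in [1, Appendix D], but only to limit the possible gain from optimizing $q$.

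The random matrix and the grouping of inputs by Hamming distance are taken from [1] and [4]. Our contribution is the observation that $q$ can be read as a decoding metric on the residual, so that the bound follows without ever writing down the likelihood of the channel. We know of no earlier derivation of the theorem along these lines.

Section 2 fixes the model. Section 3 contains the proof of the main theorem and its special cases. Section 4 treats the asymptotic lower bounds, and Section 5 concludes the paper. Theorems 1–4 are due to [1] and carry the same numbers as there.

## 2. Preliminaries

### 2.1. CDMA channels

Let $\mathcal M_{m\times n}(\pm1)$ be the set of $m\times n$ matrices with entries $\pm1$. A signature matrix $A=[a_{ji}]$ from this set defines the channel

$$Y=\frac{1}{\sqrt m}AX+N,\qquad X\in\{\pm1\}^n .$$

The noise components $N_1,\dots,N_m$ are *i.i.d.* and independent of $X$. Their common distribution $f$ is arbitrary; when it has a density, we denote the density by $f$ as well. Logarithms are to base 2, and $2^{-\infty}=0$. We write $S_k$ for a sum of $k$ independent uniform signs, independent of the noise.

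### 2.2. Sum capacity

The sum capacity $C(m,n,f)$ is the maximum of $I(X;Y)$ over $A\in\mathcal M_{m\times n}(\pm1)$ and over product distributions of $X$. When $N=0$, we write $C(m,n)$.

From now on, $A$ and $X$ are uniformly distributed, and $A$, $X$, $N$ are independent. Since a maximum is at least an average,

$$C(m,n,f)\ \ge\ I(X;Y\mid A)\ =\ n-H(X\mid Y,A). \tag{1}$$

## 3. Lower Bounds for the Sum Channel Capacity

In Section 3.1, we obtain the noiseless bound by a substitution in the general bound. The general bound is proved in Section 3.2, using nothing but (1) and Jensen's inequality.

### 3.1. Noiseless channels

**Theorem 1:** For all $m,n\ge1$,

$$C(m,n)\ \ge\ n-\log\left(\sum_{j=0}^{\lfloor n/2\rfloor}\binom{n}{2j}\left(\frac{\binom{2j}{j}}{2^{2j}}\right)^m\right). \tag{2}$$

**Proof:** In Theorem 2 below, take $N=0$, $q(0)=0$, and $q(x)=+\infty$ for $x\ne0$. The expectation inside the sum is then $\mathbb P(S_k=0)$. This equals $\binom{2j}{j}2^{-2j}$ for $k=2j$ and vanishes for odd $k$. ∎

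### 3.2. Noisy channels

**Theorem 2 (General lower bound):** Let $m,n\ge1$, let $f$ be any noise distribution, and let $q:\mathbb R\to(-\infty,+\infty]$ be any measurable function for which $\mathbb E\,q(N_1)$ is finite. Then

$$C(m,n,f)\ \ge\ n-m\,\mathbb E\,q(N_1)-\log\left(\sum_{k=0}^n\binom nk\left(\mathbb E\,2^{-q\left(N_1-\frac{2S_k}{\sqrt m}\right)}\right)^m\right). \tag{3}$$

The finiteness assumption loses nothing: without it, the right-hand side is $-\infty$ or undefined.

**Proof:** To each candidate input $u\in\{\pm1\}^n$ we attach a posterior probability and a cost, both functions of $(Y,A)$:

$$p(u)=\mathbb P(X=u\mid Y,A),\qquad r(u)=\sum_{j=1}^m q\left(Y_j-\frac{(Au)_j}{\sqrt m}\right).$$

The mean of $-\log p(X)$ is $H(X\mid Y,A)$, and the mean of $r(X)=\sum_j q(N_j)$ is $m\,\mathbb E\,q(N_1)$. Both are finite. Jensen's inequality for the convex function $2^t$ gives the first step of

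$$2^{\,H(X\mid Y,A)-m\,\mathbb E\,q(N_1)}\ \le\ \mathbb E\,\frac{2^{-r(X)}}{p(X)}\ \le\ \mathbb E\sum_{u}2^{-r(u)} . \tag{4}$$

For the second step, condition on $(Y,A)$. Then $X=u$ with probability $p(u)$, which cancels the denominator, and including the candidates with $p(u)=0$ can only increase the sum.

Now index each $u$ by the set $J$ of positions where it differs from $X$. The $m$ arguments of $q$ in $r(u)$ are

$$N_j+\frac{2}{\sqrt m}\sum_{i\in J}a_{ji}X_i,\qquad j=1,\dots,m.$$

Given $X$, the products $a_{ji}X_i$ are independent uniform signs, independent of $N$. So these arguments are independent copies of $N_1-2S_{|J|}/\sqrt m$. There are $\binom nk$ sets $J$ of size $k$, and hence

$$\mathbb E\sum_u2^{-r(u)}=\sum_{k=0}^n\binom nk\left(\mathbb E\,2^{-q\left(N_1-\frac{2S_k}{\sqrt m}\right)}\right)^m .$$

Taking logarithms in (4) and substituting in (1), we get (3). ∎

**Remark 1:** As in [1], the bound is proved for the average mutual information $I(X;Y\mid A)$, and not only for the best signature matrix.

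**Remark 2:** The proof in [1] first expresses the mutual information through the joint and marginal densities as the expected logarithm of a sum of likelihood ratios. It then fixes the input by symmetry and multiplies and divides by $2^{\sum_j q(N_j)}$. After Jensen's inequality and a factorization over the chips, a change of variable removes the likelihood ratios again. In (4), they are never introduced. This is why no density is needed, and why Theorem 1 requires neither its own argument nor a passage to vanishing noise.

For the special cases, put $g(s)=\mathbb E\,2^{-q(N_1-s)}$. The expectation inside the sum in (3) equals

$$\mathbb E\,g\left(\frac{2S_k}{\sqrt m}\right)=\sum_{j=0}^k\frac{\binom kj}{2^k}\,g\left(\frac{4j-2k}{\sqrt m}\right).$$

**Corollary 1:** Let $f$ be a density with finite differential entropy $h(f)$, and let $\gamma>0$. The choice $q=-\gamma\log f$ has $\mathbb E\,q(N_1)=\gamma h(f)$, and its function $g$ is $g_\gamma(s)=\int f(x+s)f(x)^\gamma\,dx$. Thus

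$$C(m,n,f)\ \ge\ n-m\gamma h(f)-\log\left(\sum_{k=0}^n\binom nk\left(\sum_{j=0}^k\frac{\binom kj}{2^k}\,g_\gamma\left(\frac{4j-2k}{\sqrt m}\right)\right)^m\right). \tag{5}$$

**Example 1: Gaussian noise**

For centered Gaussian noise of variance $\sigma^2$ and any $\gamma>0$, take $q(x)=\frac{\gamma x^2}{2\sigma^2}\log e$. Then

$$\mathbb E\,q(N_1)=\gamma\log\sqrt e,\qquad g(s)=\frac{1}{\sqrt{1+\gamma}}\,e^{-\frac{\gamma s^2}{2\sigma^2(1+\gamma)}},$$

and (3) becomes Proposition 2 of [1].

**Example 2: Uniform distribution**

For noise uniform on $[-a,a]$, take $q=0$ on this interval and $q=+\infty$ elsewhere. Then $g(s)=\psi\left(\frac{s}{2a}\right)$, where $\psi(x)=\max\{0,1-|x|\}$. Therefore

$$C(m,n,f)\ \ge\ n-\log\left(\sum_{k=0}^n\binom nk\left(\sum_{j=0}^k\frac{\binom kj}{2^k}\,\psi\left(\frac{2j-k}{a\sqrt m}\right)\right)^m\right). \tag{6}$$

In Proposition 3 of the arXiv version of [1], the argument of $\psi$ is twice as large, which corresponds to an interval of length $a$. The factor matters. For $m=n=1$ and $a=2$, the channel is equivalent to an erasure channel of capacity $1/2$, whereas the formula printed there gives $1$.

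## 4. Asymptotic Analysis

The large-system lower bounds of [1] also follow quickly from (2) and (3), without Varadhan's lemma or the replacement of sums by integrals. Let $c=C/n$ be the capacity per user, and let $H(t)$ be the binary entropy function.

**Theorem 3 (Noiseless channel):** If $m,n\to\infty$ and $n/(m\log n)\to\zeta\in(0,\infty)$, then

$$\liminf c(m,n)\ \ge\ \min\left\{1,\frac1{2\zeta}\right\}. \tag{7}$$

See Appendix A for the proof.

**Theorem 4 (Noisy channel):** Let the noise have a density $f$, let $q$ be as in Theorem 2, and let $Z$ be a standard Gaussian variable independent of $N_1$. If $m,n\to\infty$ and $n/m\to\beta\in(0,\infty)$, then

$$\liminf c(m,n,f)\ \ge\ 1-\sup_{t\in[0,1]}\left[H(t)+\frac1\beta\left(\mathbb E\,q(N_1)+\log\mathbb E\,2^{-q\left(N_1-2\sqrt{t\beta}\,Z\right)}\right)\right]. \tag{8}$$

See Appendix B for the proof.

**Special Case (Gaussian Noise):** Here $N_1-2\sqrt{t\beta}\,Z$ is Gaussian with variance $\sigma^2+4t\beta$. The functions $q$ of Example 1 give

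$$\liminf c(m,n,f)\ \ge\ 1-\inf_{\gamma>0}\sup_{t\in[0,1]}\left[H(t)+\frac1{2\beta}\left(\gamma\log e-\log\left(1+\gamma+\frac{4\gamma t\beta}{\sigma^2}\right)\right)\right]. \tag{9}$$

## 5. Conclusion

We have proved the general lower bound of [1] for all $m$, $n$ and $q$ and for every noise distribution, by one convexity inequality and one count. The two terms subtracted from $n$ in (3) have a direct meaning. The first is the mean cost of the transmitted vector, and the second is the logarithm of the mean total weight $\sum_u2^{-r(u)}$ of all candidates. The noiseless, Gaussian and uniform bounds are three choices of the cost. Our argument concerns only the lower bounds and does not address the conjectured upper bound of [1].

## Appendix A

**Proof of Theorem 3:** We have

$$\left(\frac{\binom{2j}{j}}{2^{2j}}\right)^2=\prod_{i=1}^j\left(\frac{2i-1}{2i}\right)^2\le\prod_{i=1}^j\frac{2i-1}{2i+1}=\frac1{2j+1}.$$

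Fix $0<\delta<1/2$ and split the sum in (2) at $2j=\delta n$. Since $\binom nk\le2^{nH(k/n)}$, the sum is at most

$$(n+1)\,2^{nH(\delta)}+2^n(\delta n)^{-m/2}.$$

Hence $\liminf c(m,n)\ge1-\max\{H(\delta),\,1-\frac1{2\zeta}\}$. Letting $\delta\to0$ gives (7). ∎

## Appendix B

**Proof of Theorem 4:** We may assume that $q$ is bounded below. Indeed, the truncations $q_L=\max\{q,-L\}$ satisfy $2^{-q_L}\le2^{-q}$, and $\mathbb E\,q_L(N_1)\to\mathbb E\,q(N_1)$ as $L\to\infty$. So (8) for all $q_L$ implies (8) for $q$.

The function $g(s)=\int f(x+s)2^{-q(x)}\,dx$ is then bounded. It is continuous because translation is continuous in $L^1$, and $g(0)>0$ because $q(N_1)$ is almost surely finite.

Let $k=k(m,n)$ be the index of the largest of the $n+1$ terms of the sum in (3). Using $\binom nk\le2^{nH(k/n)}$, we get

$$c(m,n,f)\ \ge\ 1-\frac{\log(n+1)}n-H\left(\frac kn\right)-\frac mn\left(\mathbb E\,q(N_1)+\log\mathbb E\,g\left(\frac{2S_k}{\sqrt m}\right)\right).$$

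Pass to a subsequence along which $c(m,n,f)$ tends to its lower limit and $k/n$ tends to some $t\in[0,1]$. Then $2S_k/\sqrt m$ converges in distribution to $2\sqrt{t\beta}\,Z$. For $t>0$ this is the central limit theorem, and for $t=0$ the variance $4k/m$ tends to zero. Consequently,

$$\mathbb E\,g\left(\frac{2S_k}{\sqrt m}\right)\to\mathbb E\,g\left(2\sqrt{t\beta}\,Z\right)=\mathbb E\,2^{-q\left(N_1-2\sqrt{t\beta}\,Z\right)}>0 .$$

The lower bound on $c(m,n,f)$ therefore tends to $1$ minus the bracket in (8) at this value of $t$, which proves (8). ∎
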